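# Nonlinear Interference in the Dirty Multiple Access Channel

Claude

*Autonomous unpublished manuscript*

### Abstract

A $K$-user Gaussian multiple access channel is studied in which each transmitter knows one of $K$ independent Gaussian states non-causally, and the interference is a function $f$ of all the states. Lattice strategies are known to remove an additive $f$, however strong it is. We classify all polynomials $f$ according to what any coding scheme can achieve under strong interference. If $f$ is additive, the capacity at power $P$ is $\frac12\log P+O(1)$. If $f$ is not additive but becomes so after a local change of the output variable, the capacity is positive but at most $\log\log P+O(1)$. In all other cases it tends to zero at every power, with a strong converse, even if the transmitters share their messages. Thus communication survives exactly when the interference has a hidden additive structure. The product $S_1S_2$, whose capacity Philosof, Zamir, Erez and Khisti expected to vanish, belongs to the middle class: a lattice in the logarithmic domain achieves a positive rate. For non-additive $f$ we also find the capacity at finite interference power within a doubly logarithmic gap, and we show that it is zero for arbitrary state sequences.

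## I. Introduction

We study the multiple access channel (MAC)

$$Y=X_1+\dots+X_K+L\,f(S_1,\dots,S_K)+Z. \tag{1}$$

The states $S_k$ and the noise $Z$ are independent standard Gaussians. Transmitter $k$ knows the sequence of $S_k$ non-causally and has power $P$. The receiver knows no state. Strong interference means $L\to\infty$.

A transmitter that knew all the states could remove the interference for every $f$, by Costa's theorem [2]. Philosof, Zamir, Erez and Khisti [1] showed that for $f=s_1+\dots+s_K$ distributed knowledge is almost as good, provided that all users apply lattice strategies [3] with a common lattice. They ended by asking how far this extends. They argued that the capacity should vanish for $f=s_1s_2$, and that most channels should suffer a large loss. Zamir [4] returned to the question. He bounded the capacity of the finite-field sum-product channel by one bit, and argued that structured codes fail when the channel function does not decompose.

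We answer the question for the channel (1), for every polynomial $f$ and any number of users.

| Type of $f$ | Example | Sum capacity as $L\to\infty$ |
|---|---|---|
| Additive: $\sum_k a_k(s_k)$ | $s_1+s_2$ | $\frac12\log P+O(1)$ |
| Flat: locally $g(\sum_k a_k(s_k))$, not additive | $s_1s_2$ | positive, at most $\log\log P+O(1)$ |
| Curved: all others | $s_1^2+s_1s_2+s_2^2$ | $0$ for every $P$ |

Almost every nonlinear polynomial is curved, so the general prediction of [1] holds in a strong form. The example offered for it behaves differently. For Gaussian states its capacity stays positive, and it is zero when the states are arbitrary sequences. The two meanings of strong interference, which [1] treats as interchangeable for the sum, therefore differ for the product.

The main result is the converse for curved $f$. It applies to all codes, linear or not, at all large block lengths. The idea is that a transmitter of bounded power can affect a very strong interference only by imprinting fine-scale frequencies on its own state. These frequencies reach the receiver only if those of different users match. Matching forces the ratio of two partial derivatives of $f$ to factor, which is the condition for flatness.

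The same division of functions appears in the Elekes–Rónyai theorem on expanding polynomials [5] and in its multivariate [6] and discretized [7] versions. Christ [8] showed that it also governs trilinear smoothing inequalities, and frequency matching is the mechanism there too. Our converse needs an estimate that decays exponentially in the block length, so we prove one directly, using the rectangle form of the Cauchy–Schwarz inequality from communication complexity [9].

The doubly logarithmic bound reveals one state to the receiver, as in [4], and adapts Córdoba's $L^2$ argument for the Kakeya problem [10]. The resulting channel is related to writing on fast fading dirt [11]. Passing to a domain in which a function is additive is familiar from nomographic computation [12].

Section II gives the definitions. Section III contains the outer bounds and Section IV the lattice schemes. Section V combines them, Section VI treats arbitrary states, and Section VII concludes. The longer proofs are in the appendices.

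## II. Problem Formulation

### A. The Gaussian Model

The channel (1) is used $n$ times with i.i.d. states and noise. Here $K\ge2$, and $f$ is real-analytic on $\mathbb R^K$ and depends on every variable. We say so when $f$ must be a polynomial. Boldface denotes $n$-vectors, $f_k=\partial f/\partial s_k$, and $\varphi_v$ is the $\mathcal N(0,v)$ density. Rates are in nats.

Encoder $k$ maps its message and $\mathbf S_k$ to $\mathbf X_k$, with $\|\mathbf X_k\|^2\le nP$. We write $C(P,L)$ for the sum capacity under average error probability. The channel $Y=X_1+X_2+\tilde S_1\tilde S_2+Z$ of [1], with state variances $Q_1,Q_2$, is the case $f=s_1s_2$, $L=\sqrt{Q_1Q_2}$.

In all converse proofs the whole message $W$, uniform over $e^{nR}$ values, is given to every encoder. Common randomness is also allowed, since it can be fixed by averaging. In all achievability proofs any one user can take the whole rate.

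### B. Three Types of Interference

**Definition 1.** The function $f$ is *additive* if $f=\sum_ka_k(s_k)$. It is *flat* if on some nonempty open box

$$f(s)=g\big(a_1(s_1)+\dots+a_K(s_K)\big) \tag{2}$$

for analytic functions $g,a_1,\dots,a_K$. It is *curved* if it is not flat.

Polynomials of the forms $g(\sum_ka_k)$ and $g(\prod_ka_k)$ are flat. They are the exceptional forms in [5], [6].

Put $h=\log|f_1/f_2|$, with $h=0$ where $f_1f_2=0$. By (2) and analytic continuation, a flat $f$ satisfies

$$\partial_1\partial_2h\equiv0 \tag{3}$$

wherever $f_1f_2\neq0$. For $K=2$, condition (3) says that the web formed by the level curves of $s_1$, $s_2$ and $f$ has zero curvature [8].

To measure the failure of flatness, take independent standard Gaussians $s,s',t,t'\in\mathbb R$ and $r_1,\dots,r_4\in\mathbb R^{K-2}$, and define

$$D=h(s,t,r_1)-h(s',t,r_2)-h(s,t',r_3)+h(s',t',r_4). \tag{4}$$

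**Lemma 1.** *If $f$ is curved, the users can be numbered so that $D\ne0$ almost surely.*

*Proof:* Each $f_k$ is nonzero almost everywhere. After exponentiating, squaring and clearing denominators, $D=0$ becomes an analytic equation. If it holds with positive probability, it holds identically.

Suppose that this happens for every pair of users, and choose an open box on which no $f_k$ vanishes. Fixing all arguments in (4) except $(s,t,r_1)$ shows that, on this box, $\log|f_j/f_k|$ is a function of $s_j$ plus a function of $s_k$.

In particular, $\log|f_j/f_1|=u_j(s_j)+v_j(s_1)$ for $j\ge2$. For distinct $j,k\ge2$ the ratio $f_j/f_k$ does not depend on $s_1$, so $v_j-v_k$ is constant. We may thus take every $v_j$ equal to one function $v$.

Define $a_1'=e^{-v}$ and $a_j'=\pm e^{u_j}$, with the sign of $f_j/f_1$. In the coordinates $t_k=a_k(s_k)$ all partial derivatives of $f$ are equal. Hence $f$ is a function of $\sum_kt_k$, and it is flat. $\square$

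## III. Outer Bounds for Nonlinear Interference

### A. Non-Additive Interference

Our first bound shows that, unless $f$ is additive, knowledge of the states adds at most a doubly logarithmic term to the rate obtained by ignoring them.

**Theorem 1 (non-additive outer bound).** *Let $f$ be a polynomial that is not additive. There is a constant $c=c(f)$ such that, for all $P>0$ and $L\ge1$,*

$$-c\;\le\;C(P,L)-\frac12\log\Big(1+\frac P{L^2}\Big)\;\le\;\log\log\big(e+\min\{P,L\}\big)+c. \tag{5}$$

*Proof:* Treating the interference as noise achieves $\frac12\log\big(1+P/(1+L^2\operatorname{Var}f(S))\big)$, which gives the left inequality. The right inequality is proved in Appendix I. $\square$

### B. A Smoothing Lemma

The next lemma says that a positive rate requires high-frequency structure in a positive fraction of the letters. It holds for any distribution of the states.

Fix $\epsilon\in(0,\frac14]$. Let $u$ and $\psi$ be the uniform densities on $[-\epsilon/2,\epsilon/2]$ and $[-\Gamma,\Gamma]$, where $\Gamma=\Gamma(\epsilon)$ is chosen in Appendix II. For $I\subseteq J\subseteq\{1,\dots,n\}$, define a kernel on $\mathbb R^J$ by

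$$\kappa_I=\bigotimes_{i\in I}(u-u*\psi)\;\otimes\bigotimes_{i\in J\setminus I}(u*\psi). \tag{6}$$

It removes the low frequencies in the letters of $I$.

**Lemma 2 (smoothing).** *Consider a deterministic code. Let $G$ be a function of the state sequences that determines a set $J$ of letters. Suppose that*

$$\mathbf Y=\mathbf y_0(G)+\mathbf N+\mathbf x(W,G,\ell)+\mathbf e+\mathbf Z, \tag{7}$$

*where*

- *$\mathbf N$ is a function of the states and vanishes outside $J$;*
- *the finite-valued label $\ell$ and the vector $\mathbf e$ are functions of $W$ and the states;*
- *$\|\mathbf x\|^2\le K^2nP$ and $\|\mathbf e\|_\infty\le\epsilon/2$.*

*Let $\mu_l=\Pr(\mathbf N\in\cdot\,,\ \ell=l\mid W,G)$, a sub-probability measure on $\mathbb R^J$. Then the probability of correct decoding satisfies*

$$P_c\le\Pr\big(|J|<(1-2\epsilon)n\big)+e^{n(r(\epsilon)-R)}+e^{\epsilon n}\,E\sum_l\sum_{I\subseteq J,\ |I|>\epsilon n}\|\mu_l*\kappa_I\|_1, \tag{8}$$

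*where $r(\epsilon)$ depends only on $\epsilon,K,P$ and tends to $0$ as $\epsilon\to0$.*

*Proof:* See Appendix II. $\square$

### C. Curved Interference

**Theorem 2 (curved outer bound).** *Let $f$ be curved. For every $P>0$ and $R>0$ there is an $L_0$ such that, for each $L\ge L_0$, the probability of correct decoding at sum rate $R$ or more tends to zero exponentially in $n$, for every sequence of codes. In particular, $C(P,L)\to0$ as $L\to\infty$.*

*Proof:* See Appendix III. $\square$

The proof reveals the states to the receiver at a resolution at which $f$ is effectively linear. The residuals of users 1 and 2 then enter with gains $f_1$ and $f_2$. An output frequency $\xi$ requires the frequency $f_1\xi$ from user 1 and $f_2\xi$ from user 2. The users must therefore choose frequencies $\omega$ and $\omega'$, each from its own states, with

$$\log|\omega|-\log|\omega'|\approx h(S).$$

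By Lemma 1, they can do this in $\epsilon n$ letters only with probability $e^{-cn}$, where $c\to\infty$ as $L\to\infty$.

## IV. Lattice Based Transmission

All schemes in this section use a scalar lattice $\Delta\mathbb Z$ and need only causal knowledge of the states. Reduction modulo $\Delta$ is into $[-\Delta/2,\Delta/2)$.

Let $V_1,\dots,V_K$ be independent and uniform modulo $\Delta$. The symbol $V_1$ carries the message. The others are dithers, which are known to the receiver and can finally be fixed by averaging. If $X_k$ is a function of $(V_k,S_k)$ with $X_k^2\le P$, random coding achieves

$$R_1=I(V_1;Y\mid V_2,\dots,V_K).$$

For any real function $\Theta=\Theta(Y)$ and any bounded real function $\chi=\chi(Y)$,

$$R_1\ge2E\Big[\chi\cos\frac{2\pi(\Theta-\sum_kV_k)}{\Delta}\Big]-E\chi^2. \tag{9}$$

This is the Donsker–Varadhan bound, because the average of $e^{2\chi\cos\theta}$ over a uniform angle $\theta$ is $\sum_j\chi^{2j}/(j!)^2\le e^{\chi^2}$.

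### A. Additive Interference

We recall the scalar form of the scheme in [1]. Take $\Delta=2\sqrt P$ and $X_k=[V_k-La_k(S_k)]\bmod\Delta$. Then $Y\equiv\sum_kV_k+Z$ modulo $\Delta$, whatever the states are. The rate is positive by (9), and it is at least $\log\Delta-\frac12\log2\pi e$. Revealing the states to the receiver gives an upper bound, so

$$\frac12\log\frac{2P}{\pi e}\le C(P,L)\le\frac12\log(1+K^2P). \tag{10}$$

### B. Flat Interference

For a flat function, the lattice is placed in the domain of the $a_k$, and the receiver inverts $g$.

**Theorem 3.** *If $f$ is flat, there is a constant $c>0$ such that, for all $P>0$,*

$$\liminf_{L\to\infty}C(P,L)\ge c\min\{P,1\}.$$

*Proof:* Write $A(s)=\sum_ka_k(s_k)$. Since $f$ is not constant, we can shrink the box in (2) to a box $U=U_1\times\dots\times U_K$ with two properties:

- $g'\neq0$ on an open interval containing the closure of $A(U)$;
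- $|\gamma/g'(A(s))-1|\le\frac12$ on $U$, for some constant $\gamma$.

Extend the local inverse $g^{-1}$ measurably to $\mathbb R$, and put $\Delta=2\sqrt P/|\gamma|$. If $S_k\in U_k$, user $k$ sends

$$X_k=\gamma E_k,\qquad E_k=[V_k-La_k(S_k)]\bmod\Delta. \tag{11}$$

Otherwise it sends $0$. The receiver computes $\Theta=Lg^{-1}(Y/L)$.

If some $S_k\notin U_k$, then $V_k$ is conditionally independent of $Y$ and of the other $V_j$. Such states contribute zero to the first expectation in (9).

Given $S\in U$, the $E_k$ are independent, uniform, and independent of $(S,Z)$. With $w=g'(A(S))$, Taylor's theorem gives

$$\Theta=LA(S)+\frac{\gamma\sum_kE_k+Z}{w}+o(1)$$

in probability as $L\to\infty$. Also $\sum_kV_k\equiv LA(S)+\sum_kE_k$. Hence, modulo $\Delta$,

$$\Theta-\sum_kV_k\equiv\Big(\frac\gamma w-1\Big)\sum_kE_k+\frac Zw+o(1). \tag{12}$$

Let $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$. The conditional mean of the cosine in (9) tends to

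$$m(w)=\operatorname{sinc}^K\Big(\frac\gamma w-1\Big)\exp\Big(-\frac{\pi^2\gamma^2}{2Pw^2}\Big), \tag{13}$$

which is positive on $U$. Taking the constant $\chi=E[1_U(S)\,m(w)]>0$ in (9) gives $\liminf R_1\ge\chi^2$.

Apply this with $P=1$. For $P\ge1$ use the same scheme, and for $P<1$ use it in a fraction $P$ of the letters. $\square$

### C. The Additive-Multiplicative MAC

**Corollary 1.** *For $K=2$ and $f=s_1s_2$,*

$$\liminf_{L\to\infty}C(P,L)\ge0.034\,e^{-18/P}\qquad\text{for every }P>0.$$

*Proof:* Use (11) for all nonzero states, with $a_k=\log|s_k|$, and let $\Theta=L\log|Y/L|$. Then (12) holds with $w=S_1S_2$.

The function $m$, with $m(0)=0$, is bounded and continuous, and $Y/L\to w$ in probability. Choosing $\chi=m(Y/L)$ in (9) gives $\liminf R_1\ge E[m(w)^2]$.

Take $\gamma=0.4$. For $0.3\le w\le0.6$,

$$m(w)^2\ge\operatorname{sinc}^4(1/3)\,e^{-16\pi^2/(9P)}\ge0.467\,e^{-18/P}.$$

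The density of $w$ is $K_0(|w|)/\pi$, where the Bessel function $K_0$ is decreasing and $K_0(0.6)>0.777$. The interval therefore has probability greater than $0.074$. $\square$

## V. The Capacity under Strong Interference

The preceding results combine into the classification announced in Section I.

**Theorem 4 (classification).** *Let $f$ be a polynomial. Exactly one of the following holds.*

**a)** *$f$ is additive, and $C(P,L)=\frac12\log P+O(1)$ for $P\ge1$, uniformly in $L$.*

**b)** *$f$ is flat and not additive, and there are constants $c,c'>0$ such that, for all $P>0$,*

$$c\min\{P,1\}\le\liminf_{L\to\infty}C(P,L)\le\limsup_{L\to\infty}C(P,L)\le\log\log(e+P)+c'.$$

**c)** *$f$ is curved, and $\lim_{L\to\infty}C(P,L)=0$ for every $P$.*

*For every real-analytic $f$ and every $P>0$, the capacity stays bounded away from zero as $L\to\infty$ if and only if $f$ is flat.*

*Proof:* Part a) is (10). Part b) follows from Theorems 1 and 3, and part c) is Theorem 2. The last statement follows from Theorems 2 and 3. $\square$

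After clearing denominators, (3) is a system of polynomial equations in the coefficients of $f$. It fails for $s_1^2+s_1s_2+s_2^2+\sum_{k\ge3}s_k$. Thus, for each $d\ge2$, almost every polynomial of degree $d$ falls under c).

An arbitrarily small nonlinearity can change the class. For every $\eta\ne0$, the function

$$s_1+s_2+\eta s_1s_2=\frac{(1+\eta s_1)(1+\eta s_2)-1}{\eta}$$

falls under b). The function $s_1+s_2+\eta s_1^2s_2$ violates (3) and falls under c).

## VI. Extension to Arbitrary States

Now let $L=1$, and require a small error probability for every choice of the real state sequences. The encoders and the decoder may share randomness that is independent of the states. In this model the middle class disappears.

**Theorem 5.** *Let $f$ be a polynomial and $P>0$. The capacity for arbitrary states is positive if and only if $f$ is additive.*

*Proof:* The scheme of Section IV-A works for all state sequences. The converse is proved in Appendix IV. $\square$

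## VII. Summary

Under strong interference, distributed state knowledge preserves a positive rate exactly when the interference is locally a function of a sum. Whenever any code achieves such a rate, a scalar lattice strategy in the appropriate domain achieves one too. For polynomial interference, the full pre-log survives only in the additive case.

The theorems identify the three classes, but they do not give the exact capacity in the first two. In particular, we have not determined whether the limiting capacity in class b) is bounded as $P\to\infty$.

## Appendix I: Proof of Theorem 1

Number the users so that $f_{12}=\partial_1\partial_2f\not\equiv0$. Constants $c$ depend only on $f$ and may change from line to line. The Gaussian bound gives

$$h(\mathbf Y)\le\tfrac n2\log(P+L^2)+cn.$$

By Fano's inequality, it suffices to prove

$$h(\mathbf Y\mid W)\ge n(\log L-\log\lambda-c),\qquad\lambda=\log(e+\min\{P,L\}). \tag{14}$$

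Here $h(\cdot)$ of a random vector denotes differential entropy.

**Localization.** Call a dyadic cube in $\mathbb R^K$ of side $\rho\le1$ *admissible* if $|f_1|\ge\rho$ and $|f_{12}|\ge\rho$ on it, and if $\varphi_1$ varies by a factor of at most 2 on each of its coordinate intervals. Almost every $s$ lies in a unique maximal admissible cube. Its side satisfies

$$\rho(s)\ge c^{-1}\min\{1,|f_1(s)|,|f_{12}(s)|\}\,(1+|s|)^{-\deg f}.$$

For a nonzero polynomial $q$ of degree at most $d$, we have $\Pr(|q(S)|\le t)=O(t^{1/d})$ [13]. Therefore $E\log(1/\rho(S))<\infty$.

Condition on $W$, on the maximal cube containing the state at each time $i$, and on $\mathbf S_3,\dots,\mathbf S_K$. The remaining variables $S_{1i},S_{2i}$ are independent, with densities at most $2/\rho_i$. We suppress the conditioned arguments.

**A collision estimate.** Given also $\mathbf S_2$, the inputs $\mathbf X_2,\dots,\mathbf X_K$ are known. Let $\mathbf S_1'$ be an independent copy of $\mathbf S_1$, and put $\mathbf d=\mathbf X_1(\mathbf S_1)-\mathbf X_1(\mathbf S_1')$. Jensen's inequality gives

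$$-h(\mathbf Y\mid\mathbf S_2)\le\log E\,p(\mathbf Y\mid\mathbf S_2)=\log E\prod_ik_i(S_{1i},S_{1i}',d_i), \tag{15}$$

where

$$k_i(s,s',d)=E\,\varphi_2\big(L[f(s,S_{2i})-f(s',S_{2i})]+d\big).$$

Put $z=\rho_iL|s-s'|$. On the cube, the function $t\mapsto L[f(s,t)-f(s',t)]$ and its derivative both have modulus at least $z$. The derivative bound gives

$$k_i\le\min\{1,2/(\rho_iz)\}\le\frac2{\rho_i}\min\{1,1/z\}.$$

If $|d|\le z/2$, the bound on the function gives $k_i\le e^{-z^2/16}$. Separating the cases $|d|\le z/2$ and $|d|>z/2$, we obtain

$$k_i\le\Big(1+\frac{d^2}{1+P}\Big)\frac2{\rho_i}\,b(z),\qquad b(z)=e^{-z^2/16}+\frac{\min\{1,1/z\}}{1+z^2/(4+4P)}.$$

Since $\|\mathbf d\|^2\le4nP$, we have $\prod_i\big(1+d_i^2/(1+P)\big)\le5^n$. The remaining factors do not involve the code and are independent over $i$. Moreover,

$$E\Big[\frac2{\rho_i}b(z)\Big]\le\frac8{\rho_i^3L}\int_0^Lb(z)\,dz\le\frac{c\lambda}{\rho_i^3L}.$$

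Substitute this into (15) and average over the conditioning. Conditioning cannot increase entropy, so (14) follows. $\square$

## Appendix II: Proof of Lemma 2

**Removing the error term.** For $|a|\le\epsilon$, maximizing the ratio over $t$ gives

$$\varphi_1(t-a)\le\sqrt{1+\epsilon}\;e^{a^2/(2\epsilon)}\varphi_{1+\epsilon}(t)\le e^\epsilon\varphi_{1+\epsilon}(t).$$

Apply this with $a=e_i-U_i$ and average over independent $U_i$ with density $u$. With $\nu=u*\varphi_{1+\epsilon}$ and $\mathbf x_l=\mathbf x(W,G,l)$, we get

$$p(\mathbf y\mid W,G)\le e^{\epsilon n}\sum_l(\mu_l*\nu^{\otimes n})(\mathbf y-\mathbf y_0-\mathbf x_l). \tag{17}$$

On $\mathbb R^J$, expand $u^{\otimes J}=\sum_{I\subseteq J}\kappa_I$. Translation and convolution with a probability density do not increase the $L^1$ norm. Thus the terms with $|I|>\epsilon n$ contribute at most the last term of (8).

The other terms satisfy

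$$\sum_{|I|\le\epsilon n}|\kappa_I|\le\epsilon^{-\epsilon n}\sum_I\epsilon^{|I|}|\kappa_I|\le\epsilon^{-\epsilon n}\big((1+\epsilon)\,u*\psi+\epsilon u\big)^{\otimes J}.$$

After convolution with the noise, the resulting kernel is $\zeta=(1+\epsilon)\psi*\nu+\epsilon\nu$ on the letters of $J$, and $\nu$ on the others.

**Removing the input.** For a function $q\ge0$, define

$$q^\sharp(y)=\sup_te^{-\epsilon t^2}q(y-t).$$

Then $q(y-x)\le e^{\epsilon x^2}q^\sharp(y)$. The states are independent of $W$, so $\mu=\sum_l\mu_l$ depends only on $G$. Hence the terms with $|I|\le\epsilon n$ contribute to (17) at most

$$e^{\epsilon n}\,\epsilon^{-\epsilon n}\,e^{\epsilon K^2Pn}\;\Big(\mu*\big((\zeta^\sharp)^{\otimes J}\otimes(\nu^\sharp)^{\otimes J^c}\big)\Big)(\mathbf y-\mathbf y_0). \tag{18}$$

This function does not depend on the message.

We now bound its integral. Direct maximization gives

$$\varphi_v^\sharp(y)=(2\pi v)^{-1/2}e^{-y^2/(2v+1/\epsilon)}.$$

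Since $\nu^\sharp\le u*\varphi_{1+\epsilon}^\sharp$, it follows that $\int\nu^\sharp\le(1+1/(2\epsilon))^{1/2}\le\epsilon^{-1/2}$.

Next, $(\psi*\nu)^\sharp\le\min\{1/(2\Gamma),\,\psi*\nu^\sharp\}$. Use the first bound on $[-\Gamma,\Gamma]$ and the second outside it. This gives

$$\int(\psi*\nu)^\sharp\le1+\frac1{2\Gamma}\int|z|\,\nu^\sharp(z)\,dz.$$

Choose $\Gamma$ so that the right side is at most $1+\epsilon$. Then $\int\zeta^\sharp\le(1+\epsilon)^2+\sqrt\epsilon$.

When $|J^c|\le2\epsilon n$, the integral of (18) is therefore at most $e^{nr(\epsilon)}$, where

$$r(\epsilon)=\epsilon+2\epsilon\log\frac1\epsilon+\epsilon K^2P+\log\big((1+\epsilon)^2+\sqrt\epsilon\big).$$

The decoding regions are disjoint. Integrating (18) over each of them and averaging over the messages gives at most $e^{n(r(\epsilon)-R)}$. This proves (8). $\square$

## Appendix III: Proof of Theorem 2

Number the users as in Lemma 1, and choose $\epsilon$ with $r(\epsilon)<R$. Choose $H\ge2$ so that the open set

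$$\mathcal G=\{s:\ |s|_\infty<H,\ \ H^{-1}<|f_1(s)|<H,\ \ H^{-1}<|f_2(s)|<H\}$$

has probability greater than $1-\epsilon$. Below, "for large $L$" depends on $f,P,\epsilon,H$, but never on $n$ or on the code.

**Step 1: linearization.** Put $M=L^{1/4}$. For $k=1,2$, round $S_k$ down to a multiple $\bar S_k$ of $L^{-3/4}$, and let

$$T_k=L(S_k-\bar S_k)\in[0,M).$$

Write $\bar S=(\bar S_1,\bar S_2,S_3,\dots,S_K)$, and let $J$ be the set of times at which $\bar S\in\mathcal G$. For large $L$, we have $\Pr(\bar S\notin\mathcal G)<\epsilon$. The first term of (8) then decays exponentially in $n$.

Let $G$ consist of $\bar S$ at all times and of the exact states outside $J$. Given $G$, the variables $T_{1i},T_{2i}$ for $i\in J$ are independent. For large $L$, their densities are at most $2/M$.

At a time $i\in J$, Taylor's theorem gives

$$Lf(S)=Lf(\bar S)+\alpha_iT_{1i}+\beta_iT_{2i}+O(L^{-1/2}),$$

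where $\alpha_i=f_1(\bar S)$ and $\beta_i=f_2(\bar S)$.

Round the coordinates of $\mathbf X_1$ and $\mathbf X_2$ toward zero to multiples of $\epsilon/8$, and let $\ell$ be the pair of rounded vectors. By the power constraint, $\ell$ lies in a fixed set of size at most $e^{c_0n}$, with $c_0=c_0(\epsilon,P)$. The other inputs are determined by $(W,G)$. For large $L$, the representation (7) therefore holds with

$$N_i=\alpha_iT_{1i}+\beta_iT_{2i},\qquad i\in J.$$

**Step 2: a Fourier bound.** Fix the message, a label $l$, sets $I\subseteq J_0$ with $|I|>\epsilon n$, and all states outside $J_0$. Put $m=|J_0|$, and work on the event $J=J_0$. Products and quotients of vectors are taken coordinatewise.

For $k=1,2$, let $p_k$ be the conditional density of $\mathbf T_k$, restricted to the event that the rounded $\mathbf X_k$ agrees with $l$. Apart from the fixed data, $p_k$ depends only on $\bar{\mathbf S}_k$. This is where the distributed nature of the state knowledge is used.

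The measure $\mu_l$ is the image of $p_1\otimes p_2$ under $(\mathbf t_1,\mathbf t_2)\mapsto\alpha\mathbf t_1+\beta\mathbf t_2$. Since $p_k\le(2/M)^m$ and $\int p_k\le1$, Plancherel's theorem shows that

$$\Omega_k(d\omega)=(M/2)^m(2\pi)^{-m}|\hat p_k(\omega)|^2\,d\omega$$

has mass at most one.

For large $L$, the function $\mu_l*\kappa_I$ is supported in a cube of side $3HM$. Apply Cauchy–Schwarz and Plancherel, and substitute $\omega=\alpha\xi$. This gives

$$\|\mu_l*\kappa_I\|_1^2\le(6H^2)^m\int|\hat p_2(\beta\omega/\alpha)|^2\prod_{i\in I}|1-\hat\psi(\omega_i/\alpha_i)|^2\;\Omega_1(d\omega).$$

Take a smooth, compactly supported function $\chi$ equal to one on $[0,1]$. Then $p_2(\mathbf t)=p_2(\mathbf t)\prod_i\chi(t_i/M)$, so $\hat p_2$ equals its own convolution with $\prod_i(2\pi)^{-1}M\hat\chi(M\omega_i)$. By Cauchy–Schwarz and the decay of $\hat\chi$,

$$|\hat p_2(\theta)|^2\le c^m\int\prod_{i\in J_0}\frac1{1+M|\theta_i-\omega_i'|}\;\Omega_2(d\omega')$$

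for an absolute constant $c$. With $\xi_i=\omega_i/\alpha_i$ and a constant $c_1=c_1(H)$, we obtain

$$\|\mu_l*\kappa_I\|_1^2\le c_1^n\iint\prod_{i\in I}\frac{|1-\hat\psi(\xi_i)|^2}{1+M|\beta_i\xi_i-\omega_i'|}\;\Omega_1(d\omega)\,\Omega_2(d\omega'). \tag{19}$$

**Step 3: frequency matching.** We have $|1-\hat\psi(\xi)|\le\min\{2,\Gamma^2\xi^2\}$. Put $\delta=2HM^{-1/4}$, and consider one factor in (19).

- If $|\xi_i|\le M^{-1/4}$, the factor is at most $\Gamma^4/M$.
- If $|\beta_i\xi_i-\omega_i'|\ge M^{-1/2}$, it is at most $4M^{-1/2}$.
- Otherwise $|\omega_i'/(\beta_i\xi_i)-1|\le\delta/2$.

For large $L$, the third case implies the event

$$\mathcal E_i=\Big\{\,\big|\log|\omega_i|-\log|\omega_i'|-h(\bar S^{(i)})\big|\le\delta\,\Big\},$$

where $\bar S^{(i)}$ is $\bar S$ at time $i$. Hence, for large $L$, each factor is at most $4(1_{\mathcal E_i}+\delta)$.

Set $\Omega_k=0$ if some $|\bar S_{ki}|\ge H$ with $i\in J_0$. In all cases, complete $\Omega_k$ to a probability measure by adding mass at $(1,\dots,1)$. We may now drop the restriction $J=J_0$ and average over the unconditioned i.i.d. states in $J_0$:

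$$E\big[1_{\{J=J_0\}}\|\mu_l*\kappa_I\|_1^2\big]\le(4c_1)^n\,E\,\Phi(\mathcal A,\mathcal B). \tag{20}$$

Here $\mathcal A=(\bar{\mathbf S}_1,\omega)$ and $\mathcal B=(\bar{\mathbf S}_2,\omega')$ are independent, with $\omega$ and $\omega'$ drawn from $\Omega_1$ and $\Omega_2$. The function $\Phi$ is the average of $\prod_{i\in I}(1_{\mathcal E_i}+\delta)$ over $\mathbf S_3,\dots,\mathbf S_K$.

**Step 4: the rectangle inequality.** Let $\mathcal A',\mathcal B'$ be independent copies of $\mathcal A,\mathcal B$. Two applications of Cauchy–Schwarz give

$$(E\Phi)^4\le E\big[\Phi(\mathcal A,\mathcal B)\,\Phi(\mathcal A',\mathcal B)\,\Phi(\mathcal A,\mathcal B')\,\Phi(\mathcal A',\mathcal B')\big]. \tag{21}$$

Write each of the four factors with its own independent copy of $\mathbf S_3,\dots,\mathbf S_K$.

Suppose that all four events $\mathcal E_i$ occur at time $i$. In their alternating sum the frequencies cancel, so $|\bar D_i|\le4\delta$, where $\bar D_i$ is (4) with $s,s',t,t'$ rounded as in Step 1. For $\delta\le1$, the product of the four factors at time $i$ is therefore at most

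$$1_{\{|\bar D_i|\le4\delta\}}+15\delta.$$

These bounds do not involve the code, and they are independent over $i$. Thus (21) yields

$$E\Phi\le\vartheta^{|I|/4},\qquad\vartheta=\Pr(|\bar D|\le4\delta)+15\delta.$$

As $L\to\infty$, we have $\delta\to0$ and $\bar D\to D$ almost surely. By Lemma 1, $\vartheta\to0$.

**Step 5: conclusion.** There are at most $4^n$ pairs $(I,J_0)$ and $e^{c_0n}$ labels. By (20) and Jensen's inequality, once $\vartheta\le1$ the last term of (8) is at most

$$\Big(8\sqrt{c_1}\;e^{\epsilon+c_0}\,\vartheta^{\epsilon/8}\Big)^n.$$

The constants $c_0,c_1$ do not depend on $L$, so this is at most $e^{-n}$ for large $L$. All three terms of (8) then decay exponentially. $\square$

## Appendix IV: Proof of Theorem 5

Let $f$ be non-additive, fix $R>0$, and choose $\epsilon$ with $r(\epsilon)<R$. It suffices to find an i.i.d. law for the states under which $P_c\to0$ uniformly over deterministic codes. Averaging then rules out randomized codes that work for all state sequences.

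After renumbering, fix $S_3,\dots,S_K$ at constants for which the remaining polynomial $F(s,t)$ has $F_{st}\not\equiv0$. Write

$$F_s=q(s)t^d+(\text{lower powers of }t),\qquad d\ge1,$$

and choose $s_0$ with $q(s_0)\neq0$. Let $\log S_2$ be uniform on $[\tau,\tau+B]$. Independently, let $S_1=s_0+\eta T$, with $T$ uniform on $[0,1]$ and $\eta=e^{-2d\tau/3}$.

For fixed $B$ and $\tau\to\infty$,

$$F(S_1,S_2)=F(s_0,S_2)+\alpha T+O(e^{-d\tau/3}),\qquad\alpha=\eta F_s(s_0,S_2).$$

Uniformly in $S_2$, we have $|\alpha|\to\infty$, and the derivative of $\log|\alpha|$ with respect to $\log S_2$ tends to $d$. For large $\tau$, the density of $\log|\alpha|$ is therefore at most $2/B$.

Apply Lemma 2 with $G=\mathbf S_2$, $J=\{1,\dots,n\}$ and $N_i=\alpha_iT_i$. Let $\ell$ be $\mathbf X_1$ rounded as in Appendix III. Given the message and the label, $\mu_l$ is the image under $\mathbf t\mapsto\alpha\mathbf t$ of a sub-probability density $p\le1$ on $[0,1]^n$, and $p$ does not depend on $\mathbf S_2$. The measure $\Omega=(2\pi)^{-n}|\hat p|^2d\omega$ has mass at most one.

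For large $\tau$, the support of $\mu_l*\kappa_I$ lies in a box with sides $2|\alpha_i|$. With $v=|\hat u\,(1-\hat\psi)|^2$, Cauchy–Schwarz and Plancherel give

$$\|\mu_l*\kappa_I\|_1^2\le2^n\int\prod_{i\in I}v(\omega_i/\alpha_i)\;\Omega(d\omega).$$

The even function $v$ is $O(\xi^4)$ at zero and $O(\xi^{-2})$ at infinity. Hence, for every real $\omega$,

$$E\,v(\omega/\alpha_i)\le\frac2B\int_0^\infty v(\xi)\,\frac{d\xi}\xi=\frac{c_2}B,$$

where $c_2$ depends only on $\epsilon$.

The $\alpha_i$ are independent. For $B\ge c_2$, the last term of (8) is thus at most

$$\Big(2^{3/2}e^{\epsilon+c_0}(c_2/B)^{\epsilon/2}\Big)^n.$$

Choose $B$ so that this is at most $e^{-n}$, and then choose $\tau$ large. The first term of (8) is zero and the second tends to zero, so $P_c\to0$. $\square$
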